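# Parabolic Conjugation in Reductive Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parabolic subgroup $P$ of a reductive group acts by conjugation on the nilpotent elements of its Lie algebra. For general linear groups, Boos and Bulois determined when there are finitely many orbits. We solve this problem for all reductive groups over algebraically closed fields of any characteristic, bad primes included. The answer is the same for the unipotent conjugacy classes of $P$. In characteristic zero, we deduce results on the dimensions of nilpotent commuting varieties and nested punctual Hilbert schemes.

## 1 Introduction

A connected reductive group has finitely many nilpotent orbits and finitely many unipotent classes. Most of its parabolic subgroups have neither property, and one would like to know the exceptions.

Let $G$ be connected reductive over an algebraically closed field $K$, and let $P$ be a parabolic subgroup with Lie algebra $\mathfrak p$. We write $\mathcal N_{\mathfrak p}$ for the variety of nilpotent elements of $\mathfrak p$, and $\mathcal U_P$ for the variety of unipotent elements of $P$. A group *acts finitely* if it has finitely many orbits.

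For $G=\mathrm{GL}_n$, Boos and Bulois [BB] classified the $P$ which act finitely on $\mathcal N_{\mathfrak p}$, after Murray [Mu] had treated maximal parabolics. In other types, Kashin [Ks] settled the case of Borel subgroups in characteristic zero. There are also results on related actions: on the nilradical of $\mathfrak p$ [HR, JR], and on 2-nilpotent elements of classical Lie algebras [BCE]. Our purpose is to extend the theorem of Boos and Bulois to every $G$ and every characteristic.

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $\Phi$ be the root system, numbered as in Bourbaki, and let $\Phi_P$ be the set of roots of $P$. The *type* of $P$ is $(\Phi,J)$, where $J=\{j\mid-\alpha_j\notin\Phi_P\}$. By a *subsystem* we mean a set $\Psi$ with $\Psi=\Phi\cap\mathbb Z\Psi$. For a subsystem $\Psi$ and a homomorphism $h\colon\mathbb Z\Psi\to\mathbb Z$, put
$$r_i=\#\{\alpha\in\Psi\cap\Phi_P\mid h(\alpha)=i\},\qquad \delta(\Phi,J)=\max_{\Psi,h}\,(r_1-r_0-\operatorname{rk}\Psi).$$
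The empty subsystem shows that $\delta\ge0$. The dual type $(\Phi^\vee,J)$ is given by the coroots of the elements of $\Phi_P$.

By Lemma 3.1 it suffices to consider simple groups. We call the characteristic *special* if it is $2$ and $\Phi$ is $B_n$, $C_n$ or $F_4$, or if it is $3$ and $\Phi=G_2$.

**Main Theorem.** *Let $G$ be simple and let $P$ be of type $(\Phi,J)$. The following are equivalent.*

1. *$P$ acts finitely on $\mathcal N_{\mathfrak p}$.*
2. *$P$ has finitely many unipotent conjugacy classes.*
3. *$\delta(\Phi,J)=0$ and, in special characteristic, also $\delta(\Phi^\vee,J)=0$.*
4. *Either $\Phi$ is of type $A$ and $P$ is in the list of Theorem 2.4(a), or $J$ is contained in a set of the following table.*

| $\Phi$ | characteristic not special | special characteristic |
|---|---|---|
| $B_2=C_2$ | $\{1,2\}$ | $\{1,2\}$ |
| $B_3$ | $\{1,2\},\{2,3\}$ | $\{1\},\{3\}$ |
| $B_n,\ n\ge4$ | $\{1\}$ | $\{1\}$ |
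| $C_3$ | $\{1,3\}$ | $\{1\},\{3\}$ |
| $C_4$ | $\{1,4\}$ | $\{1\}$ |
| $C_5$ | $\{1\},\{5\}$ | $\{1\}$ |
| $C_n,\ n\ge6$ | $\{1\}$ | $\{1\}$ |
| $D_4$ | $\{1,3\},\{1,4\},\{3,4\}$ | |
| $D_5$ | $\{1,4\},\{1,5\}$ | |
| $D_n,\ n=6,7$ | $\{1\},\{n-1\},\{n\}$ | |
| $D_n,\ n\ge8$ | $\{1\}$ | |
| $E_6$ | $\{1\},\{6\}$ | |
| $E_7,E_8$ | $\emptyset$ | |
| $F_4$ | $\emptyset$ | $\emptyset$ |
| $G_2$ | $\{2\}$ | $\emptyset$ |

*In particular, every proper parabolic subgroup of $F_4$, $E_7$ or $E_8$ acts infinitely.*

The list in type $A$ is that of [BB], and we use it in the proof. In Section 3 we bound the modality of $P$ on $\mathcal U_P$ between its modalities on the nilpotent cones over $\mathbb C$ and over $K$. It then suffices to construct infinite families over $\mathbb C$ (Section 4) and to prove finiteness for Lie algebras (Section 5). Section 6 concerns fields which are not algebraically closed.

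In Section 7 the characteristic is zero. We prove that the variety $\mathcal C(\mathcal N_{\mathfrak p})$ of commuting pairs in $\mathcal N_{\mathfrak p}$ satisfies
$$\dim\mathcal C(\mathcal N_{\mathfrak p})=\dim\mathfrak p-\dim Z(G)+\operatorname{mod}(P:\mathcal N_{\mathfrak p}).$$
For $\mathrm{GL}_n$, every infinite case therefore has $\dim\mathcal C(\mathcal N_{\mathfrak p})\ge\dim\mathfrak p$, which was left open in [BB, Section 7]. We also determine which nested punctual Hilbert schemes of the plane have the dimension of their curvilinear component.

## 2 Theoretical background

Algebraic groups are linear and reduced. We write $\mathcal N(H)$ for the set of nilpotent elements of $\mathfrak h=\operatorname{Lie}H$, and call $H$ *nil-finite* if it acts finitely on $\mathcal N(H)$.

Let $H$ act on a variety $X$, and let $X_d$ be the closed set of points whose stabilizer has dimension at least $d$. The *modality* is
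$$\operatorname{mod}(H:X)=\max_d(\dim X_d+d)-\dim H=\dim\{(g,\xi)\mid g\xi=\xi\}-\dim H.\tag{1}$$
It vanishes exactly when $H$ acts finitely. The first part of the next lemma goes back to Pyasetskii [Py].

**Lemma 2.1.** *If $H$ acts finitely on a module $V$, then it acts finitely on $V^*$. The same holds for every action on an affine space with linear part $V$.*

*Proof.* In both cases the fixed set of each $g\in H$ has dimension at most $\dim V^g$. Apply (1). ∎

**Lemma 2.2** (Richardson [Ri]). *Let $S\subset H$ be a closed diagonalizable subgroup. Every $H$-orbit in $X$ meets $X^S$ in finitely many $Z_H(S)$-orbits.*

*Proof.* We may replace the orbit by $Y=H/H_\xi$. For $\eta\in Y^S$ the map $\mathfrak h\to T_\eta Y$ is onto, hence so is $\operatorname{Lie}Z_H(S)=\mathfrak h^S\to(T_\eta Y)^S$. Thus every $Z_H(S)$-orbit in $Y^S$ is open. ∎

**Theorem 2.3** ([HS], see [Ja, 2.8]). *Reductive groups are nil-finite in every characteristic.*

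For vectors of block sizes, $b\le_c b'$ means that $b$ is bounded entrywise by a subsequence of $b'$. A *refinement* of $b$ is obtained by splitting some, possibly none, of its blocks.

**Theorem 2.4** ([BB, Main Theorem]). *Let $P\subset\mathrm{GL}_n$ have block sizes $b$.*

(a) *$P$ is nil-finite if and only if $b$ or its reverse is $\le_c$ one of $(5,k,1)$, $(1,3,k,1)$, $(3,1,k,1)$, $(1,1,1,k,1)$ for some $k$.*

(b) *Otherwise, $b$ or its reverse is $\ge_c$ a refinement of $(2,2,2)$ or one of $(6,6)$, $(4,1,4)$, $(1,4,6)$, $(1,4,4,1)$, $(1,2,1,4)$, $(1,2,1,2,1)$.*

## 3 Reductions

### 3.1 Changing the group

**Lemma 3.1.**

(a) *The map $G\to G_{\rm ad}$ induces bijections on $\mathcal N_{\mathfrak p}$ and on $\mathcal U_P$. So finiteness of either action depends only on $K$ and the type, and can be checked on simple factors.*

(b) *If $P$ is nil-finite, so is every parabolic $P'\supset P$.*

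(c) *If $P$ is nil-finite, so is $P\cap M$ for every Levi subgroup $M\supset T$ of $G$.*

(d) *Let $\operatorname{char}K\ne2$, and let $P$ be the stabilizer of an isotropic flag in $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. Let $\tilde P\subset\mathrm{GL}(V)$ be the stabilizer of the members of the flag and their orthogonals. If $\tilde P$ is nil-finite, so is $P$.*

*Proof.* Every element of $\mathcal U_P$ is $P$-conjugate into $R_u(B)$, and every element of $\mathcal N_{\mathfrak p}$ into $\operatorname{Lie}R_u(B)$ [Bo, 11.10, 14.25]. This gives (b) and the surjectivity in (a). The kernels of $G\to G_{\rm ad}$ and of its differential consist of central semisimple elements, so the Jordan decomposition gives injectivity.

For (c), apply Lemma 2.2 with $S=Z(M)^\circ$. For (d), apply it with $H=\tilde P\rtimes S$, where $S$ is generated by the involution attached to the form. ∎

### 3.2 Changing the characteristic

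**Proposition 3.2.** *Let $P_{\mathbb C}$ be the complex parabolic corresponding to $P$. Then*
$$\operatorname{mod}(P_{\mathbb C}:\mathcal N(P_{\mathbb C}))\le\operatorname{mod}(P:\mathcal U_P)\le\operatorname{mod}(P:\mathcal N_{\mathfrak p}).$$

*Proof.* Embed the split $\mathbb Z$-form of $P$ in some $\mathrm{GL}_N$. We consider two families $\mathbf X$ on which it acts, each with a section $e$.

The first lies over $\operatorname{Spec}\mathbb Z$. It is defined in $P$ by $(u-1)^N=0$, and $e=1$.

The second lies over $\operatorname{Spec}K[t]$. It is defined in $\mathfrak{gl}_N\times\mathbb A^1$ by $x^N=0$ and by the polynomials $t^{-1}f(1+tx)$, for $f$ a polynomial vanishing on $P$. Here $e=0$. The fibre at $t=0$ is $\mathcal N_{\mathfrak p}$, and the other fibres are $t^{-1}(\mathcal U_P-1)$.

In both families the geometric generic fibre is the unipotent variety, with $e$ corresponding to the identity. We claim that its modality is at most that of any other geometric fibre.

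Apply Chevalley's semicontinuity theorem [EGA, 13.1.3] along the unit section of the stabilizer scheme. It shows that the points with stabilizer of dimension at least $d$ form a closed subset $\mathbf X_d$. Each irreducible component of the geometric generic fibre of $\mathbf X_d$ is closed and $P$-stable. It therefore contains $e$, because a cocharacter of $T$ contracts $R_u(B)$ to the identity. So the dimension of this fibre is its local dimension at $e$. By Chevalley's theorem along $e$, no other fibre of $\mathbf X_d$ has smaller dimension. The claim follows from (1).

Finally, modality is unchanged by extensions of algebraically closed fields, and in characteristic zero the exponential identifies $\mathcal N_{\mathfrak p}$ with $\mathcal U_P$. ∎

## 4 Infinite cases

The number $\delta$ takes the place of the Tits form of the covering quiver in [BB]. Similar dimension counts were used for nilradicals by Röhrle [Rö].

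**Lemma 4.1.** *If $K=\mathbb C$ and $\delta(\Phi,J)>0$, then $P$ acts infinitely on $\mathcal N_{\mathfrak p}$.*

*Proof.* Choose $(\Psi,h)$ with $r_1>r_0+\operatorname{rk}\Psi$. Let $H=P\times\mathbb G_m$ act on $\mathfrak p$, the second factor by scalars. Let $S\subset T\times\mathbb G_m$ be the common kernel of the characters $(\lambda,h(\lambda))$ with $\lambda\in\mathbb Z\Psi$. No other character is trivial on $S$.

Hence $\mathfrak p^S$ is the sum of the root spaces counted by $r_1$. These roots lie in an open half-space, so $\mathfrak p^S\subset\mathcal N_{\mathfrak p}$. Moreover $\dim Z_H(S)/S=r_0+\operatorname{rk}\Psi<r_1$. By Lemma 2.2, every orbit meets $\mathfrak p^S$ in a subset of smaller dimension. ∎

**Lemma 4.2.**

(a) *If $J'\subset J$, then $\delta(\Phi,J)\ge\delta(\Phi,J')$.*

(b) *If $\Psi$ is a subsystem and the parabolic subset $\Psi\cap\Phi_P$ has type $(\Psi,J')$, then $\delta(\Phi,J)\ge\delta(\Psi,J')$.*

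*Proof.* (a) Let $P'\supset P$ have type $(\Phi,J')$ and Levi factor $L'$. Take $(\Psi,h)$ optimal for $P'$, and extend $h$ to a linear form on $\mathbb Q\Phi$. The Weyl group of $L'$ preserves $\Phi_{P'}$, so we may assume that $h\le0$ on the negative roots of $L'$. Passing to $P$ removes only such roots. Thus $r_1$ is unchanged and $r_0$ does not grow.

(b) A subsystem of $\Psi$ is a subsystem of $\Phi$. ∎

**Proposition 4.3.** *If $(\Phi,J)$ is allowed neither by Theorem 2.4(a) nor by the middle column of the table in the Main Theorem, then $\delta(\Phi,J)>0$.*

*Proof.* Appendix A lists types with $\delta>0$. We reduce to them by Lemma 4.2.

In the classical types, the roots which involve only a chosen set of coordinates form a subsystem. Type $A$ thus follows from Theorem 2.4(b). In types $B$, $C$, $D$, the set $J$ contains one of the following, up to a diagram automorphism.

- $(B_3,\{1,3\})$ or $(D_4,\{1,3,4\})$. These are in the appendix.
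- $(B_n,\{j\})$ with $n\ge4$, $j\ge2$. Keep the first four coordinates.
- $(C_n,\{j\})$ with $1<j<n$. Keep the coordinates $j-1,j,j+1$.
- $(D_n,\{j\})$ with $1<j<n-1$. Keep the coordinates $j-1,\dots,j+2$.
- $(C_n,\{1,n\})$, $(C_n,\{n\})$, $(D_n,\{1,n\})$ or $(D_n,\{n\})$, with $n$ at least $5,6,6,8$ respectively. Keep the first $5,6,6,8$ coordinates.
- $(D_n,\{n-1,n\})$ with $n\ge5$. Keep the last five coordinates.

In $E_n$, each of the nodes $3,\dots,n-1$ is a non-terminal node of a subdiagram of type $D$, and so is covered above. For $(E_6,\{2\})$, $(E_7,\{1\})$ and $(E_8,\{8\})$ we have $\Phi_P=\{\alpha\mid(\alpha,\theta)\ge0\}$, where $\theta$ is the highest root. Conjugating $\theta$ to $\varepsilon_1+\varepsilon_2$ in a subsystem $D_4$ gives $(D_4,\{2\})$. The cases $(E_7,\{2\})$, $(E_8,\{1\})$, $(E_8,\{2\})$ follow by passing to subdiagrams.

For $(E_6,\{1,6\})$, the weight $\varpi_1+\varpi_6$ is the sum of the orthogonal roots $\theta$ and $\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$. All pairs of orthogonal roots are conjugate, since $\theta^\perp$ has type $A_5$. Moving this pair to $\varepsilon_1+\varepsilon_2,\ \varepsilon_3+\varepsilon_4$ in $D_5$ gives $(D_5,\{4,5\})$.

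The fundamental weights of $F_4$ are conjugate to $(1,1,0,0)$, $(2,1,1,0)$, $\frac12(3,1,1,1)$ and $\frac12(1,1,1,1)$. In the subsystem $B_4=\Phi\cap\mathbb Z^4$ they give $J'=\{2\},\{1,3\},\{1,4\},\{4\}$.

The remaining cases $(E_7,\{7\})$ and $(G_2,\{1\})$ are in the appendix. ∎

## 5 Finite cases

**Theorem 5.1.** *The parabolic subgroups in the table of the Main Theorem are nil-finite.*

Suppose first that $\operatorname{char}K\ne2$. We apply Lemma 3.1(d) to the block sizes $(1,k,1)$, $(1,2,2,1)$, $(1,3,3,1)$ and $(5,5)$. This settles $(B_n,\{1\})$, $(C_n,\{1\})$, $(C_3,\{1,3\})$, $(C_4,\{1,4\})$ and $(C_5,\{5\})$. By Theorem 2.3, Lemma 3.1(b), (c) and diagram automorphisms, the following cases remain.

- $(C_2,\{1,2\})$ in all characteristics, and $(G_2,\{2\})$, $(B_3,\{1,2\})$, $(B_3,\{2,3\})$ in non-special characteristic (Section 5.2).
- $(C_n,\{1\})$, $(B_n,\{1\})$, $(C_3,\{3\})$, $(B_3,\{3\})$ in characteristic $2$ (Section 5.3).
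- $(D_n,\{1\})$, $(D_7,\{7\})$, $(D_5,\{1,5\})$, $(E_6,\{1\})$ in all characteristics (Section 5.4).

### 5.1 Tools

The first two lemmas are geometric versions of reductions used for $\mathrm{GL}_n$ by Murray [Mu] and Evseev [Ev].

**Lemma 5.2.** *Let $V$ be an $H$-module. Then $H\ltimes V$ is nil-finite if and only if $H$ acts finitely on the pairs $(x,\xi)\in\mathcal N(H)\times V^*$ with $x\xi=0$.*

*Proof.* We have $\mathcal N(H\ltimes V)=\mathcal N(H)\times V$, and $v\in V$ acts by $(x,w)\mapsto(x,w-xv)$. So the orbits above $Hx$ correspond to the $H_x$-orbits in $V/xV$. The dual of this module is the kernel of $x$ on $V^*$. Apply Lemma 2.1. ∎

We call $\xi$ *separable* if $\dim\mathfrak h\xi=\dim H\xi$. Its annihilator in $\mathfrak h$ is then $\operatorname{Lie}H_\xi$, so $H\xi$ contributes finitely many orbits of pairs as soon as $H_\xi$ is nil-finite. If a central torus acts by non-trivial scalars, we may drop it and classify pairs $(x,K\xi)$.

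**Lemma 5.3.** *Let $E$ be an $H$-module. Suppose that $H$ acts finitely on the pairs formed by $x\in\mathcal N(H)$ and a chain $F_1\supseteq F_2\supseteq\cdots$ of $x$-stable subspaces of $E$ with $\sum\dim F_i\le m$. Then $(H\times\mathrm{GL}_m)\ltimes\operatorname{Hom}(E,K^m)$ is nil-finite.*

*Proof.* Fix $x$ and put $Z=H_x$. By Lemma 5.2, we need $Z\times\mathrm{GL}_m$ to act finitely on
$$X(E,m)=\{(z,\varphi)\in\mathcal N(\mathrm{GL}_m)\times\operatorname{Hom}(K^m,E)\mid\varphi z=x\varphi\}.$$
We prove this by induction on $m$, for any group $Z$ which commutes with $x$ and acts finitely on the chains.

There are finitely many orbits of images $F=\operatorname{im}\varphi$, so we fix $F$. If $F=0$, use the Jordan normal form. Otherwise write $K^m=K^{m'}\oplus F$, with $\varphi$ the projection. The stabilizer of $\varphi$ is $(Z_F\times\mathrm{GL}_{m'})\ltimes\operatorname{Hom}(F,K^{m'})$, and
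$$z=\begin{pmatrix}z'&c\\0&x|_F\end{pmatrix}.$$
The factor $\operatorname{Hom}(F,K^{m'})$ changes $c$ by the maps $z'c'-c'x$. The quotient by these maps is dual to the space of $\varphi'\colon K^{m'}\to F$ with $\varphi'z'=x\varphi'$. By Lemma 2.1 we are reduced to the action of $Z_F\times\mathrm{GL}_{m'}$ on $X(F,m')$, which is finite by induction. ∎

For $\Phi=B_3$ or $G_2$, grade $\mathfrak g=\bigoplus\mathfrak g_i$ by the coefficient of $\alpha_2$. If $2\in J$, then $P=P_0\ltimes N$, where $P_0$ is the part of degree zero and $\operatorname{Lie}N=\mathfrak g_1\oplus\mathfrak g_2$. The space $\mathfrak g_2$ is a line, and the quotient of $P$ by its root subgroup is $P_0\ltimes\mathfrak g_1$.

**Lemma 5.4.** *In this situation, suppose that the characteristic is not special. If $P_0\ltimes\mathfrak g_1$ is nil-finite, so is $P$.*

*Proof.* We must show that each line $x_0+x_1+\mathfrak g_2$, with $x_0\in\mathcal N(P_0)$ and $x_1\in\mathfrak g_1$, meets finitely many orbits. If $x_1\in[x_0,\mathfrak g_1]$, we may assume $x_1=0$. The grading cocharacter then has two orbits on the line.

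Suppose that $x_1\notin[x_0,\mathfrak g_1]$. The bracket $\mathfrak g_1\times\mathfrak g_1\to\mathfrak g_2$ is non-degenerate, since its structure constants are $\pm1,\pm2$ for $B_3$ and $\pm1,\pm3$ for $G_2$. As $\operatorname{ad}x_0$ is skew for it, there is $w\in\mathfrak g_1$ with $[x_0,w]=0$ and $[w,x_1]\ne0$. The preimage of $Kw$ in $N$ is a connected group which preserves the line and acts non-trivially on it. It therefore has an orbit with finite complement. ∎

### 5.2 Small rank

**The cases $(C_2,\{1,2\})$ and $(G_2,\{2\})$.** In the first case, $P$ is the semidirect product of a Borel subgroup $H\subset\mathrm{GL}_2$ with the symmetric matrices. Their dual is the space of binary forms of degree $d=2$. In the second case we use Lemma 5.4. Here $H=P_0=\mathrm{GL}_2$, and $\mathfrak g_1^*$ is, up to a character, the space of binary forms of degree $d=3$. In both cases the centre of $H$ acts non-trivially.

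We apply Lemma 5.2. For $x=0$, note that $H$ acts finitely on $d$-tuples of points of $\mathbb P^1$. For $x=Y\partial_X$, the kernel is $KY^d$, except in characteristic $2$, where it is spanned by $Y^d$ and $X^2Y^{d-2}$. The scalars and the substitutions $X\mapsto X+tY$ fix $x$ and have at most three orbits on this kernel.

**The cases $(B_3,\{2,3\})$ and $(B_3,\{1,2\})$.** We use Lemma 5.4, with $P_0\subset\mathrm{SO}(E)\times\mathrm{GL}(U)$ and $\mathfrak g_1=\operatorname{Hom}(E,U)$, where $\dim E=3$ and $\dim U=2$. The group $\mathrm{SO}(E)$ acts finitely on complete flags, and on pairs formed by an isotropic line and a subspace. A non-zero nilpotent $x\in\mathfrak{so}(E)$ has a single stable subspace in each dimension. Lemma 5.3 with $m=2$ therefore settles $J=\{2,3\}$.

For $J=\{1,2\}$, Lemma 5.2 leads to quadruples $(x,z,\varphi,\ell)$. Here $x$ and $z$ are nilpotent on $E$ and $U$, the map $\varphi\colon U\to E$ intertwines them, and $\ell\subset U$ is a $z$-stable line. If $\varphi$ is injective, the quadruple is determined up to $\mathrm{GL}(U)$ by $x$ and the stable flag $\varphi(\ell)\subset\varphi(U)$. Otherwise fix $x$, $\operatorname{im}\varphi$, $z$ and $\ell$, for which there are finitely many choices, and regard $\varphi$ as a linear form. The stabilizer of $(z,\ell)$ contains the scalars and a root subgroup, so it acts finitely on $U^*$.

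### 5.3 Types $B$ and $C$ in characteristic two

Let $\operatorname{char}K=2$ and let $W$ be a symplectic space. We use Kato's description of $\mathfrak{sp}(W)$ [Kt]. Put
$$\mathfrak s(W)=\{y\in\operatorname{End}W\mid\langle yw,w\rangle=0\text{ for all }w\}.$$
For $x\in\mathfrak{sp}(W)$ there is a unique $a\in W$ with $\langle xw,w\rangle=\langle a,w\rangle^2$ for all $w$. So $x=y+\langle a,\cdot\rangle a$ defines an equivariant bijection between $\mathfrak{sp}(W)$ and $\mathfrak s(W)\times W$.

We have $\langle a,y^ka\rangle=0$ for all $k$, so $x$ and $y$ have the same characteristic polynomial. By Theorem 2.3, $\mathrm{Sp}(W)$ acts finitely on
$$\mathcal E(W)=\{(y,a)\in\mathfrak s(W)\times W\mid y\text{ nilpotent}\}.$$
Moreover, $x$ preserves an isotropic flag with largest member $U$ if and only if $a\in U^\perp$ and $y$ preserves the flag.

**Lemma 5.5.** *If $(C_n,J)$ is nil-finite, so is $(B_n,J)$.*

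*Proof.* Let $V$ be the quadratic space of dimension $2n+1$, let $Kv_0$ be the radical of its polar form, and put $W=V/Kv_0$. The map $\mathrm{SO}(V)\to\mathrm{Sp}(W)$ restricts to a bijection $P\to P'$ of the two parabolics. Its differential has image $\mathfrak s(W)$ and kernel $\{\langle a,\cdot\rangle v_0\mid a\in W\}$. Such an element of the kernel lies in $\mathfrak p$ exactly when $a\in U^\perp$.

So $\mathcal N_{\mathfrak p}$ maps to the set of nilpotent $y\in\mathfrak s(W)$ preserving the flag, and the non-empty fibres are affine spaces over $U^\perp$. By hypothesis there are finitely many orbits of such $y$, and each stabilizer acts finitely on $U^\perp$. Apply Lemma 2.1. ∎

It remains to treat the two symplectic cases.

**The case $(C_n,\{1\})$.** We prove more, by induction on $\dim W$: the group $\mathrm{Sp}(W)$ acts finitely on the set $\mathcal T(W)$ of triples $(y,a,\ell)$, where $(y,a)\in\mathcal E(W)$ and $\ell\subset\ker y$ is a line. The triples with $a\perp\ell$ describe the orbits in $\mathcal N_{\mathfrak p}$.

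Write $\ell=Kv$, choose $f$ with $\langle v,f\rangle=1$, and put $W'=\{v,f\}^\perp$. The element $y$ is equivalent to the alternating form $\langle y\cdot,\cdot\rangle$ on $W/\ell$. It is thus given by a pair $(y',b)\in\mathcal E(W')$, where $y'$ is induced on $\ell^\perp/\ell$ and $\langle yf,w\rangle=\langle b,w\rangle$ for $w\in W'$. If $a\not\perp\ell$, we can take $f=a$, and we are done because $\mathrm{Sp}(W')$ acts finitely on $\mathcal E(W')$.

Now let $a=a'+cv$ with $a'\in W'$. For $u\in W'$, the symplectic map
$$v\mapsto v,\qquad f\mapsto f+u,\qquad w\mapsto w+\langle u,w\rangle v\quad(w\in W')$$
fixes $(y',a')$ and adds $(y'u,\langle u,a'\rangle)$ to $(b,c)$. The torus of the plane spanned by $v$ and $f$ multiplies $(b,c)$ by scalars. The quotient of $W'\oplus K$ by these translations is dual to $\{(w,s)\mid y'w=sa'\}$.

By Lemma 2.1, it suffices that $\mathrm{Sp}(W')\times\mathbb G_m$ act finitely on the quadruples $(y',a',w,s)$ with $y'w=sa'$, where $\mathbb G_m$ scales $(w,s)$.

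- If $s\neq0$, scale it to $1$. What remains is $(y',w)\in\mathcal E(W')$.
- If $s=0$ and $w=0$, what remains is $(y',a')\in\mathcal E(W')$.
- If $s=0$ and $w\ne0$, we obtain $(y',a',Kw)\in\mathcal T(W')$.

This completes the induction.

**The case $(C_3,\{3\})$.** By Lemma 5.2 we classify pairs $(x,q)$ on a space $U$ of dimension $3$. Here $x$ is nilpotent, and $q$ is a quadratic form whose polar form satisfies $\omega(xu,u)=0$ for all $u$.

If $\omega=0$, then $q$ is the square of a linear form. The centralizer of $x$ acts finitely on $U^*$, as one sees on each Jordan block.

Otherwise the radical of $\omega$ is a line $\ell$. It is $x$-stable, and every vector of $U/\ell$ is an eigenvector of $x$. Hence $x\in\operatorname{Hom}(U/\ell,\ell)$. We may take $q=X_1X_2$ or $q=X_1X_2+X_3^2$. In the first case, the diagonal matrices fixing $q$ have four orbits on $\operatorname{Hom}(U/\ell,\ell)$. In the second, $\mathrm{SO}(q)$ maps onto $\mathrm{SL}(U/\ell)$ and has two orbits.

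### 5.4 Types $D$ and $E$

The characteristic is now arbitrary.

**The case $(D_n,\{1\})$.** We use induction on $n$. For $n=3$ this is the parabolic of block sizes $(2,2)$. For $n\ge4$ we have $P=(\mathrm{SO}(V)\times\mathbb G_m)\ltimes V$ with $\dim V=2n-2$. By Lemma 5.2 we classify pairs $(x,Kv)$ with $xv=0$, where we may assume $v\ne0$.

Since $\mathfrak{so}(V)v=v^\perp$, the vector $v$ is separable. There are two orbits of lines. A non-singular vector has reductive stabilizer, and a singular line has stabilizer of type $(D_{n-1},\{1\})$. Both are nil-finite.

For the next two cases we need the following fact.

**Claim 5.6.** *The group $\mathrm{Sp}(E)$ acts finitely on the pairs formed by a nilpotent element and a stable line or hyperplane. If $\dim E=4$, the same holds for a stable plane, with or without a stable line in it.*

*Proof.* Lines, and hyperplanes by orthogonality, give the type $(C_n,\{1\})$. A stable plane always contains a stable line. For a Lagrangian plane we then obtain $(C_2,\{1,2\})$. For a non-degenerate plane we obtain the product of $\mathrm{SL}_2$ and its Borel subgroup. ∎

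**The case $(D_7,\{7\})$.** Here $P=\mathrm{GL}(U)\ltimes\Lambda^2U$ with $\dim U=7$, and we apply Lemma 5.2. Let $\omega$ be an alternating form with radical $R$, and write $U=R\oplus E$. Its stabilizer is
$$(\mathrm{Sp}(E)\times\mathrm{GL}(R))\ltimes\operatorname{Hom}(E,R).\tag{2}$$
An endomorphism annihilates $\omega$ exactly when it preserves $R$ and induces an element of $\mathfrak{sp}(E)$, so $\omega$ is separable.

The pair $(\dim E,\dim R)$ is $(6,1)$, $(4,3)$, $(2,5)$ or $(0,7)$. Take a chain in $E$ of total dimension at most $\dim R$, and delete its repeated and trivial members. What is left is covered by Claim 5.6. Hence (2) is nil-finite by Lemma 5.3.

**The case $(D_5,\{1,5\})$.** We argue in the same way with $\dim U=5$, but a line $\ell\subset U$ must also be preserved. There are finitely many orbits of pairs $(\omega,\ell)$. In each case below, the same block description holds for the stabilizers in $\mathrm{GL}(U)$ and in $\mathfrak{gl}(U)$.

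If $\ell\not\subset R$, choose $E\supset\ell$. The stabilizer is $(\mathrm{Sp}(E)_\ell\times\mathrm{GL}(R))\ltimes\operatorname{Hom}(E/\ell,R)$. Either $E/\ell$ is a line, or $\dim E=4$ and $\dim R=1$. In the latter case a non-trivial chain amounts to a plane containing $\ell$. So Lemma 5.3 and Claim 5.6 apply.

If $\ell\subset R$ and $\dim E=4$, then $\ell=R$, and the same two results apply to (2).

If $\ell\subset R$ and $\dim E\le2$, the stabilizer and the scalars generate a parabolic of block sizes $(1,2,2)$ or $(1,4)$. It has the same nilpotent elements and orbits, and it is nil-finite by Theorem 2.4.

**The case $(E_6,\{1\})$.** We recall some facts on triality, valid in all characteristics (see [SV], [LSS]). The stabilizer in $\mathrm{Spin}_8$ of a non-singular vector of a half-spin module is $\mathrm{Spin}_7$. The vector representation restricts to the spin module of this subgroup. On the spin module, $\mathrm{Spin}_7$ is transitive on singular lines and on non-singular lines, and a non-singular vector has stabilizer $G_2$.

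We add two observations.

(i) Let $v$ be a highest weight vector of a minuscule module. The root vectors outside the parabolic stabilizer of $Kv$ send $v$ to linearly independent vectors. So the annihilator of $v$ lies in the Lie algebra of that parabolic.

(ii) In an eight-dimensional spin module of $\mathrm{Spin}_7$ or $\mathrm{Spin}_8$, let $v=v_\lambda+v_{-\lambda}$ be a sum of opposite weight vectors. Then $\mathfrak hv$ contains $v_\lambda-v_{-\lambda}$ and the six other weight spaces. The orbit of $v$ lies in a quadric of dimension $7$, so the non-singular vector $v$ is separable.

By Lemma 5.2 we must classify, under $\mathrm{Spin}_{10}$, the pairs $(x,Ks)$ with $x$ nilpotent, $s\ne0$ in a half-spin module $\Sigma$, and $xs=0$. The weights of $\Sigma$ are $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Put $\mu=\frac12(1,1,1,1,1)$ and $\nu=\frac12(1,-1,-1,-1,-1)$.

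Using the Weyl group, we make the $\mu$-coordinate of $s$ non-zero. The root subgroups of the $-\varepsilon_i-\varepsilon_j$ then clear the ten coordinates with two minus signs. The last five coordinates form a module on whose non-zero vectors $\mathrm{SL}_5$ is transitive. So we may assume that $s$ is a weight vector $s_\mu$ or a sum $s_\mu+s_\nu$. By (i), the first possibility gives $(D_5,\{5\})$, which is nil-finite.

Let $s=s_\mu+s_\nu$. Grading by the first coordinate gives
$$\Sigma=\Sigma_+\oplus\Sigma_-,\qquad\mathfrak{spin}_{10}=V_-\oplus\mathfrak m\oplus V_+.$$
Here $\mathfrak m$ belongs to a Levi subgroup $M$ with derived group $\mathrm{Spin}_8$, and $s\in\Sigma_+$ is non-singular. The eight root vectors of $V_-$ send $s$ to a basis of $\Sigma_-$. Hence $xs=0$ forces $x=x_0+x_+$ with $x_+\in V_+$, $x_0\in\mathcal N(\mathrm{Spin}_8)$ and $x_0s=0$. By (ii), $x_0\in\mathcal N(\mathrm{Spin}_7)$.

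The line $Ks$ is preserved by $(\mathrm{Spin}_7\times Z(M)^\circ)\ltimes V_+$, so it suffices to show that this group is nil-finite. Lemma 5.2 leads to pairs $(x_0,Kv)$, with $v$ in the spin module of $\mathrm{Spin}_7$ and $x_0v=0$. By (i) and (ii), these are classified by the nilpotent orbits of $\mathrm{Spin}_7$, of the parabolic $(B_3,\{3\})$, and of $G_2$. All three groups are nil-finite in every characteristic. This completes the proof of Theorem 5.1. ∎

### 5.5 Proof of the Main Theorem

The implication (1)⇒(2) follows from Proposition 3.2.

Assume (2). Proposition 3.2 and Lemma 4.1 give $\delta(\Phi,J)=0$. In special characteristic, take $G$ simply connected. The special isogeny [CGP, 7.1] maps $P$ bijectively onto a parabolic of type $(\Phi^\vee,J)$ and matches the unipotent classes. So (2) holds for this parabolic too, and $\delta(\Phi^\vee,J)=0$. This proves (3).

The implication (3)⇒(4) is Proposition 4.3. Indeed, the last column of the table describes the sets $J$ which the middle column allows for both $\Phi$ and $\Phi^\vee$. Here duality exchanges $B_n$ with $C_n$, and exchanges the two nodes of $G_2$.

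Finally, (4)⇒(1) follows from Theorems 2.4 and 5.1. ∎

## 6 Other ground fields

**Corollary 6.1.** *Let $G$ be split simple over a field $k$ which is $\mathbb R$ or a finite extension of $\mathbb Q_p$. A standard parabolic $P(k)$ acts finitely on $\mathcal N_{\mathfrak p}(k)$ if and only if $\delta(\Phi,J)=0$.*

*Proof.* If $\delta>0$, the $k$-points of the space $\mathfrak p^S$ of Lemma 4.1 are dense in it, so they meet infinitely many geometric orbits. If $\delta=0$, there are finitely many geometric orbits, and each contains finitely many rational orbits by [BS]. ∎

Some hypothesis on $k$ is needed, since $\mathrm{SL}_2(\mathbb Q)$ has infinitely many nilpotent orbits.

## 7 Applications to commuting varieties and Hilbert schemes

In this section $K$ is algebraically closed of characteristic zero.

**Theorem 7.1.** *For every parabolic subgroup of a connected reductive group,*
$$\dim\mathcal C(\mathcal N_{\mathfrak p})=\dim\mathfrak p-\dim Z(G)+\operatorname{mod}(P:\mathcal N_{\mathfrak p}).$$

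For Borel subgroups, compare the relation between the modalities of $B$ and $R_u(B)$ in [GMR]. The decomposition by Levi subgroups below follows [GG].

*Proof.* For a Levi subgroup $M\supset T$ of $G$, put
$$c(M)=\dim\mathcal C(\mathcal N_{\mathfrak p\cap\mathfrak m})-\dim(\mathfrak p\cap\mathfrak m)+\dim\mathfrak z(\mathfrak m).$$
The commuting pairs $(x,y)\in\mathcal N_{\mathfrak p}\times\mathfrak p$ form a variety of dimension $\dim\mathfrak p+\operatorname{mod}(P:\mathcal N_{\mathfrak p})$. By the Jordan decomposition of $y$, it is the finite union of the sets
$$P\cdot\big(\mathcal C(\mathcal N_{\mathfrak p\cap\mathfrak m})+(0\times\mathfrak z(\mathfrak m))\big).$$
Such a set has dimension at most $\dim\mathfrak p+c(M)$, with equality for $M=G$. It is therefore enough to prove $c(M)\le c(G)$. Using a chain of Levi subgroups, we may assume that $G$ is semisimple and that $\mathfrak z(\mathfrak m)=Ks$ is a line.

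Let $Y$ be a component of $\mathcal C(\mathcal N_{\mathfrak p\cap\mathfrak m})$ of maximal dimension. It is a $(P\cap M)$-stable cone. Let $Z\subset\mathfrak p^2\times K^2$ be the closure of the set of points
$$(g(x+as),\,g(y+bs),\,a,\,b),\qquad g\in P,\quad(x,y)\in Y,\quad(a,b)\ne(0,0).$$
Such a point determines $gs$, and hence the coset $g(P\cap M)$. So $Z$ is an irreducible cone of dimension $\dim\mathfrak p+c(M)+1$.

Fix a faithful representation of $G$. For $(\xi,\eta,a,b)\in Z$, the matrices $\xi$ and $\eta$ commute and have the characteristic polynomials of $as$ and $bs$. Hence $Z_0=Z\cap\{a=b=0\}$ lies in $\mathcal C(\mathcal N_{\mathfrak p})$. Also, there is a polynomial $f$, depending only on $s$, such that $f(\xi/a)$ and $f(\eta/b)$ are the semisimple parts of $\xi/a$ and $\eta/b$. These two expressions glue to a morphism $\sigma$ on $Z\setminus Z_0$, which equals $gs$ at the points above. It is homogeneous of degree zero. It is not constant, because $P\not\subset M$.

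Suppose that $Z_0$ had codimension at least two. The entries of $\sigma$ would extend to the normalization of $Z$, and so be integral over $K[Z]$. Having degree zero, they would be integral over $K$, and hence constant. This is a contradiction. Thus $\dim Z_0\ge\dim\mathfrak p+c(M)$, which gives $c(G)\ge c(M)$. ∎

For $b=(b_1,\dots,b_p)$ with sum $n$, let $\mathcal H(b)$ be the nested punctual Hilbert scheme of chains $z_1\subset\dots\subset z_p$ in $\mathbb A^2$, where $z_i$ is supported at the origin and has length $b_1+\dots+b_i$. As varieties, $\mathcal H(1,b_2,\dots,b_p)=\mathcal H(1+b_2,b_3,\dots,b_p)$. So we lose nothing by assuming $b_1\ge2$.

**Theorem 7.2.** *Let $b_1\ge2$. Then $\dim\mathcal H(b)=n-1$ if $b$ is in the list of Theorem 2.4(a), and $\dim\mathcal H(b)\ge n$ otherwise.*

*Proof.* The first assertion, and the second for $p=2$, are [BB, Theorem 7.5]. Call $b$ *large* if $\dim\mathcal H(b)\ge n$. We allow zero entries, which do not change $\mathcal H(b)$. Refinements of large vectors are large, because the forgetful maps are onto.

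Increasing an entry $b_i$ by one also preserves largeness. To see this, take a component $Y\subset\mathcal H(b)$ of dimension at least $n$, and add a point $q\ne0$ to $z_i,\dots,z_p$. Let $Z$ be the closure of the resulting pairs (chain, $q$), so that $\dim Z\ge n+2$. The fibre $Z_0$ over $q=0$ consists of punctual chains. It is non-empty because the Hilbert–Chow morphism is proper.

Over $Z\setminus Z_0$, the bundle of algebras $\mathcal O(z_p)$ has an idempotent section of trace $1$, supported at $q$. If $Z_0$ had codimension at least two, this section would extend over the normalization. But a local algebra of dimension $n+1$ has no idempotent of trace $1$. Hence $\dim Z_0\ge n+1$, as required.

Now apply Theorem 2.4(b). If $b$ is $\ge_c$ one of $(1,4,6)$, $(1,4,4,1)$, $(1,2,1,4)$, $(1,2,1,2,1)$, then $b\ge_c(2,2,2)$, because $b_1\ge2$. So only the five vectors in the table below need to be shown large.

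Let $A=\mathcal O(z_p)$ have maximal ideal $\mathfrak m$, and put $A_k=\mathfrak m^k/\mathfrak m^{k+1}$. By [Ia], the $z_p$ with a given Hilbert function form a family of dimension $n-\sum e(e+1)/2$, where $e$ runs through the successive drops of that function. Every subspace of $A_k$ defines an ideal of $A$.

If $\dim A_2=\dim A_3=3$, we also use the ideals $I=Kf+\Pi$ of colength $6$. Here $f\in\mathfrak m^2\setminus\mathfrak m^3$, and $\Pi$ is a hyperplane of $\mathfrak m^3$ containing $\mathfrak mf+\mathfrak m^4$. Such a $\Pi$ exists for each line in $A_2$, and $f$ can then be varied by $\mathfrak m^3/\Pi$. So these ideals depend on at least three parameters.

| $b$ | Hilbert function | choice of ideals | dimension at least |
|---|---|---|---|
| $(2,2,2)$ | $(1,2,2,1)$ | lines in $A_1$ and $A_2$ | $4+2$ |
| $(4,1,4)$ | $(1,2,3,2,1)$ | complete flag in $A_2$ | $6+3$ |
| $(4,1,2,1)$ | $(1,2,3,2)$ | complete flag in $A_2$, line in $A_3$ | $4+4$ |
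| $(6,6)$ | $(1,2,3,3,2,1)$ | $I$ | $9+3$ |
| $(6,4,1)$ | $(1,2,3,3,2)$ | $I$, line in $A_4$ | $7+4$ |

In each row the total is $n$. ∎

## Appendix A. Gradings for the infinite cases

In every row $\Psi=\Phi$ and $r_1-r_0=\operatorname{rk}\Phi+1$. Type $A$ is recorded by block sizes. For classical types we list $(h(\varepsilon_1),h(\varepsilon_2),\dots)$. For exceptional types, $m_i$ denotes the coefficient of $\alpha_i$.

| Type | $h$ | $r_1$ | $r_0$ |
|---|---|---|---|
| $(2,2,2)$ | $(3,2,2,1,1,0)$ | 8 | 2 |
| $(1,2,1,2,1)$ | $(2,2,1,1,1,0,0)$ | 12 | 5 |
| $(1,2,1,4)$ | $(3,3,2,2,2,1,1,0)$ | 14 | 6 |
| $(4,1,4)$ | $(4,3,3,2,2,2,1,1,0)$ | 16 | 7 |
| $(1,4,4,1)$ | $(3,3,2,2,1,2,1,1,0,0)$ | 20 | 10 |
| $(1,4,6)$ | $(4,4,3,3,2,3,2,2,1,1,0)$ | 22 | 11 |
| $(6,6)$ | $(5,4,4,3,3,2,3,2,2,1,1,0)$ | 24 | 12 |
| $(B_3,\{1,3\})$ | $(1,1,0)$ | 6 | 2 |
| $(B_4,\{2\})$, $(B_4,\{4\})$ | $(2,1,1,0)$ | 8 | 3 |
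| $(B_4,\{3\})$ | $(2,1,0,1)$ | 7 | 2 |
| $(C_3,\{2\})$ | $\frac12(3,1,1)$ | 5 | 1 |
| $(C_5,\{1,5\})$ | $\frac12(3,3,1,1,-1)$ | 11 | 5 |
| $(C_6,\{6\})$ | $\frac12(5,3,3,1,1,-1)$ | 13 | 6 |
| $(D_4,\{2\})$ | $(2,1,1,0)$ | 6 | 1 |
| $(D_4,\{1,3,4\})$ | $(1,1,0,0)$ | 8 | 3 |
| $(D_5,\{4,5\})$ | $(2,1,1,0,0)$ | 10 | 4 |
| $(D_6,\{1,6\})$ | $(1,2,1,1,0,0)$ | 14 | 7 |
| $(D_8,\{8\})$ | $(3,2,2,1,1,1,0,0)$ | 20 | 11 |
| $(G_2,\{1\})$ | $m_2$ | 4 | 1 |
| $(E_7,\{7\})$ | $m_4+m_6-m_7$ | 20 | 12 |

In the last row, the roots with $(m_4,m_6,m_7)=(1,0,0),(0,1,0),(1,1,1)$ contribute $12+2+6$ to $r_1$. Those with $(0,0,0)$ and $(0,1,1)$ contribute $10+2$ to $r_0$.
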